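\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\title{Sharp weak and strong error estimates for the stochastic Burgers system in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study an explicit space-time discretization of the vector-valued stochastic Burgers equation on $(0,1)^d$, with Dirichlet conditions and additive noise of bounded variance. The dimension, the viscosity and the noise strength are arbitrary, and the flow need not be potential. We obtain weak rates arbitrarily close to $1$ in time and $2$ in space, and strong rate $1$ in space. The spatial rates are optimal. If sufficiently many modes are forced, the weak rates also hold for the invariant measure. The scheme contains a deterministic correction of the drift, which is needed in general when $d\ge2$: without it the weak rate in space may be at most $1$. The proofs replace the missing energy identity by a maximum principle combined with Gaussian isoperimetry.
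\end{abstract}

\maketitle

\section{Introduction}

The numerical analysis of stochastic partial differential equations with a quadratic convection term usually starts from an energy identity. It is inherited by Galerkin approximations, and it yields the exponential moments which control the propagation of errors. This is how convergence rates are obtained for the one-dimensional Burgers equation and the two-dimensional Navier--Stokes equations. The Burgers equation in dimension $d\ge2$ has no such identity. The purpose of this article is to determine its weak and strong convergence rates in every dimension.

Let $D=(0,1)^d$ and $\nu>0$. We consider the $\R^d$-valued solution to
\begin{equation}\label{eq:intro}
\left\lbrace
\begin{aligned}
&\partial_tX+(X\cdot\nabla)X=\nu\Delta X+f+\dot W,\quad t>0,\ \xi\in D,\\
&X(t,\xi)=0,\quad t>0,\ \xi\in\partial D,\\
&X(0,\xi)=x(\xi),\quad \xi\in D.
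\end{aligned}
\right.
\end{equation}
Here $f$ is a deterministic time-independent force, and $W(t)=\sum_{k\in\N}\beta_k(t)g_k$ with independent real Brownian motions $\beta_k$. We assume that, for some $G\in[1,\infty)$,
\begin{equation}\label{eq:G}
\sum_{k\in\N}|g_k(\xi)|^2\le G^2\quad\text{for all }\xi\in D,\qquad \|f\|_\infty\le G.
\end{equation}
This covers every trace-class covariance with uniformly bounded eigenfunctions. The noise may be degenerate and need not have any spatial smoothness. The rescaled field $\nu^{-1}X(t/\nu)$ solves an equation of the same form with unit viscosity. Since no smallness condition is imposed anywhere below, we take $\nu=1$ from now on.

With the Dirichlet Laplacian $A$ and $B(y)=-(y\cdot\nabla)y$, equation~\eqref{eq:intro} reads
\begin{equation}\label{eq:SPDE}
dX(t)=\bigl[AX(t)+B(X(t))+f\bigr]\,dt+dW(t),\qquad X(0)=x.
\end{equation}
Let $P_N$ be the orthogonal projection onto the space $H_N$ spanned by the sine modes with frequencies at most $N$ in each direction. Let $\tau\in(0,1]$ be a time step, $t_m=m\tau$, and
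\[
\delta=\tau+N^{-2}.
\]
We study the explicit scheme given by $X_0=P_Nx$ and
\begin{equation}\label{eq:scheme}
X_{m+1}=e^{\tau A}X_m+\int_0^\tau e^{rA}P_N\bigl[B_\delta(X_m)+f+c_N\bigr]\,dr+\int_{t_m}^{t_{m+1}}e^{(t_{m+1}-r)A}P_N\,dW(r),
\end{equation}
where $B_\delta(y)=B(y)$ if $\|B(y)\|_{L^2}\le\delta^{-2}$, and $B_\delta(y)=0$ otherwise. This is the accelerated exponential Euler scheme of~\cite{JK}, with a cutoff in the spirit of~\cite{JSW}, and with the additional drift
\begin{equation}\label{eq:cN}
c_N=\sum_{k\in\N}\int_0^\infty\bigl[B(e^{rA}g_k)-B(P_Ne^{rA}g_k)\bigr]\,dr.
\end{equation}
The function $c_N$ is the mean force exerted by the discarded modes of the linear equation. It is deterministic and depends only on $N$ and on the covariance of the noise.

In dimension one, Br\'ehier, Cox and Millet~\cite{BCM} proved that spectral Galerkin approximations converge weakly with every rate below $2$ for additive trace-class noise. This is twice the strong rate found in~\cite{HJ}. They left open the analysis of a full discretization and the question of lower bounds. Our main result, Theorem~\ref{thm:main}, states that for every $d\in\N$, $\theta<1$ and $q<\infty$, and every $\varphi\in C^2(L^2,\R)$ with bounded derivatives,
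\begin{equation}\label{eq:intro_main}
\bigl|\E[\varphi(X(T))]-\E[\varphi(X_{T/\tau})]\bigr|+\Bigl(\E\Bigl[\max_{t_m\le T}\|P_NX(t_m)-X_m\|_{L^2}^q\Bigr]\Bigr)^{1/q}\le C\bigl(\tau+N^{-2}\bigr)^{\theta}.
\end{equation}
No relation between $\tau$ and $N$ is required. In particular, the resolved modes converge \emph{strongly} at the weak rate. If $f=0$ and the noise acts on a sufficiently large finite number of modes, the weak estimate remains valid for bounded $\varphi$ up to times $\delta^{-k}$, for any $k$. The scheme then approximates the unique invariant measure at the same rate.

Theorem~\ref{thm:lower} shows that the spatial rates cannot be improved. It also shows that the result of~\cite{BCM} does not extend as it stands to $d\ge2$: for a suitable noise, the scheme without $c_N$ has weak error at least $c/(N\log^2N)$. On the other hand, $c_N$ may be dropped if
\begin{equation}\label{eq:sym}
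\sum_{k\in\N}g_k(\xi)\otimes g_k(\xi')\ \text{ is a symmetric matrix for all }\xi,\xi'\in D.
\end{equation}
This holds when the components of $W$ are independent, and always when $d=1$. A related correction term, of order one, appears in~\cite{HMa} for one-dimensional equations with space-time white noise.

The one-dimensional theory is by now well developed. Strong rates for full discretizations are proved in~\cite{HJLP,HL}. Finite elements are treated in~\cite{LXZ}, perturbations of the noise in~\cite{CU}, and rougher noise in~\cite{CS,DGK,ZZC}. For the two-dimensional Navier--Stokes equations see, for instance,~\cite{BM,GM}. Much less is known about~\eqref{eq:intro} when $d\ge2$, except for potential flows~\cite{BK,Bor}. Deterministic well-posedness goes back to~\cite{KL}. Stochastic well-posedness on the torus and on $\R^d$ is proved in~\cite{BGN}, for noise with four spatial derivatives. The a priori bounds obtained there grow at least exponentially with the size of the noise path, and so give no exponential moments. We know of no earlier weak or strong convergence rate for~\eqref{eq:intro} with $d\ge2$.

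Let us describe the proof. Errors can be amplified by a factor of about $\exp(CT\sup\|X\|_\infty^2)$. Even a Gaussian tail for $\|X\|_\infty$ would therefore only lead to rates which deteriorate as $G$ or $T$ grows. In Theorem~\ref{thm:apriori} we obtain the tail $\exp(-cr^3)$. The starting point is that, in the absence of forcing, $tX-\xi$ satisfies the same transport-diffusion equation as $X$. Up to its sign, this quantity is the classical Lagrangian label of the inviscid flow. The maximum principle then shows that a velocity of size $R$ survives only for a time of order $1/R$. To produce such a velocity in so short a time, the noise has to pay a Cameron--Martin cost of order $R^3$. Borell's inequality turns this into a tail bound, as it does for rough differential equations in~\cite{CLL}.

The scheme has neither a maximum principle nor an energy identity, so we control it only by comparison with the exact solution. Its consistency error is estimated by the stochastic sewing argument of L\^e~\cite{Le}, which is applied to accelerated exponential Euler schemes in~\cite{DGK}. For long times we prove an exponentially decaying Lipschitz bound for solutions of the Kolmogorov equation, by a generalized coupling of the kind used in~\cite{BKS,HM}. Combining such a contraction with finite-time errors is the strategy of~\cite{GM}.

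Some questions remain open. The maximum principle above uses the Dirichlet condition, and we do not treat periodic boundary conditions or multiplicative noise. Assumption~\eqref{eq:G} is stronger than the trace-class assumption of~\cite{BCM}. We do not track how the constants depend on the viscosity.

Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:bounds} contains the bounds on the exact solution, with two routine arguments postponed to Appendix~\ref{app}. Section~\ref{sec:Kol} concerns the Kolmogorov equation. The error estimates and their optimality are proved in Section~\ref{sec:error}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $\|\cdot\|_p$ for the $L^p(D)$ norm of scalar, vector or matrix fields, with the convention $\|y\|_\infty=\max_i\|y_i\|_\infty$, and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2$. For a random field $U$ we set $\|U\|_{q,p}=(\E[\|U\|_p^q])^{1/q}$. Throughout, $q\in[2,\infty)$ is arbitrary, and
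\[
p\in[20d,\infty),\qquad \eta=\frac{d}{2p}\le\frac1{40},\qquad \alpha=\frac12+\eta,\qquad V=W_0^{1,p}(D,\R^d).
\]
The space $C_0$ consists of the continuous fields vanishing on $\partial D$. The size of $x\in V$ is measured by
\[
\Lambda(x)=\|x\|_\infty^{3/2}+\|\nabla x\|_p^{3/5}.
\]
Unless stated otherwise, constants $C$ depend only on $d$, $G$, the time horizon $T$ and the exponents involved. They never depend on $N$ or $\tau$. The symbol $\Pi$ stands for a quantity of the form $C(1+\Lambda(x))^C$. Both $C$ and $\Pi$ may change from line to line.

We set $P_N^\perp=I-P_N$ and $\fl s=t_m$ for $s\in[t_m,t_{m+1})$. For any process $U$ we write
\[
\widehat U(s)=P_NU(\fl s).
\]

\subsection{Probabilistic inequalities}

The space $L^p$ has martingale type $2$, see~\cite{Pisier}. Thus every $L^p$-valued martingale difference sequence $(d_i)$ and every deterministic operator-valued function $\Psi$ satisfy
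\begin{equation}\label{eq:type2}
\Bigl\|\sum_id_i\Bigr\|_{q,p}^2\le C\sum_i\|d_i\|_{q,p}^2,\qquad
\Bigl\|\int\Psi(r)\,dW(r)\Bigr\|_{q,p}^2\le C\int\|\Psi(r)\|_{\mathcal L(L^p)}^2\,dr.
\end{equation}

Let $U$ be a centered Gaussian variable in a separable Banach space, and let $\mathcal O$ be the unit ball of its Cameron--Martin space, which is compact. Borell's inequality~\cite{Borell} states that, if $\mathcal A$ is closed and $\PP(U\in\mathcal A)\ge\frac12$, then
\begin{equation}\label{eq:Borell}
\PP(U\notin\mathcal A+r\mathcal O)\le e^{-r^2/2},\qquad r\ge0.
\end{equation}
We also use Fernique's inequality $\PP(\|U\|>r\,\E\|U\|)\le Ce^{-r^2/C}$, where $C$ is universal, and the fact that $\PP(\|U\|\le\eps)>0$ for every $\eps>0$; see~\cite{Bog}.

\subsection{Estimates for the operators \texorpdfstring{$A$, $B$ and $P_N$}{A, B and PN}}

Set $|y|_s=\|(-A)^{s/2}y\|_p$. Odd reflection turns $A$ into the Laplacian on a torus and $P_N$ into a cubic partial Fourier sum. The following facts are therefore consequences of the multiplier theorems of M.~Riesz and Mikhlin. The norm $|y|_1$ is equivalent to $\|\nabla y\|_p$ on $V$, and $\|y\|_\infty\le C|y|_{1/2}$. The operators $P_N$ are uniformly bounded for each $|\cdot|_s$. For $s\in[0,2]$ and $t>0$,
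\begin{gather}
|e^{tA}y|_s\le Ct^{-s/2}e^{-t}\|y\|_p,\qquad \|(e^{tA}-I)y\|_p\le Ct^{s/2}|y|_s,\qquad \|P_N^\perp y\|_p\le CN^{-s}|y|_s,\label{eq:semigroup}\\
\|\nabla P_Ny\|_p\le CN\|y\|_p,\qquad |y|_1\le C\|y\|_p^{1/3}|y|_{3/2}^{2/3}.\label{eq:Bernstein}
\end{gather}
By the heat kernel bounds, $e^{tA}$ maps $L^{p/2}$ to $L^p$, and $L^p$ to $L^\infty$, with norm at most $Ct^{-\eta}$. Likewise $e^{tA}\partial_j$ maps $L^{p/2}$ to $L^p$ with norm at most $Ct^{-\alpha}$.

Let $B[a,b]=-(a\cdot\nabla)b$. For $a,b\in V$ one has
\[
B(a)-B(b)=B[a,a-b]+B[a-b,b],\qquad \|B[a,b]\|_p\le C\|a\|_\infty\|\nabla b\|_p.
\]
Since $B[a,b]=-\sum_j\partial_j(a_jb)+(\operatorname{div}a)b$, we also obtain, for $t\in(0,T]$,
\begin{equation}\label{eq:bilinear}
\begin{aligned}
\|e^{tA}B[a,b]\|_p+\|e^{tA}B[b,a]\|_p&\le C\bigl(t^{-\alpha}\|a\|_p+t^{-\eta}\|\nabla a\|_p\bigr)\|b\|_p\\
&\le Ct^{-\alpha}\|\nabla a\|_p\|b\|_p.
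\end{aligned}
\end{equation}
Finally, an integration by parts gives
\begin{equation}\label{eq:energy}
|\langle B(a)-B(b),a-b\rangle|\le\tfrac12\|\nabla(a-b)\|_2^2+C\bigl(\|a\|_\infty^2+\|b\|_\infty^2\bigr)\|a-b\|_2^2.
\end{equation}

\subsection{Setting}

Fix $T\ge1$. We take the $\beta_k$ two-sided, let $(\cF_t)_{t\in\R}$ be the completed filtration generated by their increments, and write $\E_r=\E[\,\cdot\,|\cF_r]$. Define
\[
Z(t)=\int_0^te^{(t-r)A}\,dW(r),\qquad O(t)=\int_{-\infty}^te^{(t-r)A}\,dW(r)=Z(t)+e^{tA}O(0).
\]
The Littlewood--Paley inequality~\cite{Stein}, applied to the $\ell^2$-valued function $(g_k)_k$, gives
\begin{equation}\label{eq:gradZ}
\sup_{t\ge0}\bigl(\|\nabla Z(t)\|_{q,p}+\|\nabla O(t)\|_{q,p}\bigr)\le C\Bigl\|\Bigl(\sum_k\int_0^\infty|\nabla e^{rA}g_k|^2\,dr\Bigr)^{1/2}\Bigr\|_p\le C.
\end{equation}
The process $O$ is stationary, so that~\eqref{eq:cN} can be written as
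\begin{equation}\label{eq:cN2}
c_N=\E\bigl[B(O(s))-B(\widehat O(s))\bigr],\quad s\ge0.\qquad\text{In particular, }\|c_N\|_p\le C.
\end{equation}
Let $\cZ$ be the space of $z\in C([0,T],C_0)\cap L^p(0,T;V)$ with $z(0)=0$, normed by
\[
\|z\|_\cZ=\sup_{t\le T}\|z(t)\|_\infty+\Bigl(\int_0^T\|\nabla z(t)\|_p^p\,dt\Bigr)^{1/p}.
\]
By~\eqref{eq:type2}, \eqref{eq:semigroup} and~\eqref{eq:gradZ}, $\E[|Z(t)-Z(s)|_{1/2}^q]\le C|t-s|^{q/4}$. Kolmogorov's criterion shows that $Z$ is a Gaussian variable in $\cZ$, with $\E\|Z\|_\cZ\le C$. Its Cameron--Martin unit ball consists of the functions $t\mapsto\int_0^te^{(t-s)A}\sum_ka_k(s)g_k\,ds$ with $\int_0^T|a(s)|_{\ell^2}^2\,ds\le1$. Note that $\|\sum_ka_kg_k\|_\infty\le G|a|_{\ell^2}$.

Let $x\in V$, $z\in\cZ$, and let $h$ be a measurable field with $\int_0^T\|h(t)\|_\infty^2\,dt<\infty$. A \emph{solution with data $(x,z,h)$} on $[0,T']\subseteq[0,T]$ is a function $u\in C([0,T'],C_0)\cap L^p(0,T';V)$ such that
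\[
u(t)=e^{tA}x+\int_0^te^{(t-s)A}\bigl[B(u(s))+h(s)\bigr]\,ds+z(t).
\]
The solution $X=X^x$ to~\eqref{eq:SPDE} is the one with data $(x,Z,f)$. We write
\begin{equation}\label{eq:v}
X(t)=e^{tA}x+Z(t)+v(t),\qquad v(t)=\int_0^te^{(t-s)A}\bigl[B(X(s))+f\bigr]\,ds.
\end{equation}
The scheme~\eqref{eq:scheme} satisfies $X_m=P_NY(t_m)$, where $Y=Y^x$ is defined by
\begin{equation}\label{eq:Y}
Y(t)=e^{tA}x+Z(t)+\int_0^te^{(t-s)A}P_N\bigl[B_\delta(\widehat Y(s))+f+c_N\bigr]\,ds.
\end{equation}
The sequence $(Y(t_m))_m$ is a time-homogeneous Markov chain in $V$.

\section{Exponential moment bounds and regularity of the solution}\label{sec:bounds}

The following theorem allows a time-dependent force, for later use in Section~\ref{sec:Kol}.

\begin{theo}\label{thm:apriori}
There is a random variable $\kappa\ge1+\|Z\|_\cZ$, which is a function of $(W(t))_{t\in[0,T]}$ and satisfies $\PP(\kappa>r)\le Ce^{-r^2/C}$ for $r\ge0$, such that the following holds almost surely. For every $x\in V$ and every measurable $f$ with $\sup_t\|f(t)\|_\infty\le G$, there is a unique solution $X$ on $[0,T]$ with data $(x,Z,f)$, and for all $t\in[0,T]$
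\begin{align}
\|X(t)\|_\infty&\le C\kappa^{2/3}+\min\{4\|x\|_\infty,\,8/t\},\label{eq:sup}\\
\|\nabla(X-Z)(t)\|_p&\le C\bigl(\kappa+\Lambda(x)\mathbf 1_{t<1/2}\bigr)^{5/3}.\label{eq:grad}
\end{align}
\end{theo}

In particular $\E[\exp(c\sup_{t\le T}\|X(t)\|_\infty^3)]<\infty$ for some $c>0$. The proof relies on a deterministic lemma.

\begin{lemma}\label{lem:det}
Let $u$ be a solution on $[0,T']$ with data $(x,z,h)$. Let $L\ge\|z\|_\cZ$ and $H^2=\int_0^T\|h(t)\|_\infty^2\,dt$.
\begin{enumerate}[(i)]
\item If $0\le s<t\le T'$, $R\ge1$ and $\|u\|_\infty\le R$ on $[s,t]$, then
\begin{equation}\label{eq:barrier}
\begin{aligned}
\|u(t)\|_\infty\le{}&\min\Bigl\{\|u(s)\|_\infty,\frac1{t-s}\Bigr\}+2L+(t-s)^{1/2}H\\
&+CRL\bigl[(t-s)^{1-\eta-1/p}+R^{2\eta}(t-s)^{1-1/p}\bigr].
\end{aligned}
\end{equation}
\item For all $t\in[0,T']$ one has $\|u(t)\|_\infty\le R_L+CH^{2/3}+\min\{4\|x\|_\infty,8/t\}$.
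\end{enumerate}
Here $C$ depends only on $d$ and $p$, and $R_L$ only on $d$, $p$ and $L$.
\end{lemma}

\begin{proof}
\textbf{Proof of (i).} Let $w=u-z$ and $\mathcal D=\partial_r+u\cdot\nabla-\Delta$. Each component $w_i$ vanishes on $\partial D$ and is a weak solution of $\mathcal Dw_i=F_i$, where $F_i=h_i-u\cdot\nabla z_i$. Since $\mathcal D\xi_i=u_i$, the function $\psi(r,\xi)=(r-s)w_i(r,\xi)-\xi_i$ satisfies
\[
\mathcal D\psi=(r-s)F_i+w_i-u_i=(r-s)F_i-z_i.
\]
On the parabolic boundary of $[s,t]\times D$ it equals $-\xi_i\in[-1,0]$. Let $\psi_0$ solve the same equation with zero initial and boundary data. The maximum principle gives $-1\le\psi-\psi_0\le0$, and hence
\[
(t-s)\|w_i(t)\|_\infty\le1+\|\psi_0(t)\|_\infty.
\]
Let $J$ be the sum of the last two terms in~\eqref{eq:barrier}. The linear estimate of Lemma~\ref{lem:Green} and H\"older's inequality in time give $\|\psi_0(t)\|_\infty\le(t-s)(J+L)$. Thus $\|w(t)\|_\infty\le(t-s)^{-1}+L+J$. The same argument applied to $w_i$ itself gives $\|w(t)\|_\infty\le\|w(s)\|_\infty+J$. Since $\|u-w\|_\infty\le L$, inequality~\eqref{eq:barrier} follows.

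\smallskip
\textbf{Proof of (ii).} If $t-s\le8/R$, the last three terms in~\eqref{eq:barrier} add up to at most
\[
2L+(8/R)^{1/2}H+CLR^{2\eta+1/p}.
\]
As $2\eta+1/p<1$, this is at most $R/4$ when $R\ge R_*:=R_L+CH^{2/3}$, for a suitable $R_L\ge1$. Hence, if $R\ge R_*$, $0<t-s\le8/R$ and $\|u\|_\infty\le R$ on $[s,t]$, then
\begin{equation}\label{eq:halving}
\|u(t)\|_\infty\le\min\Bigl\{\|u(s)\|_\infty,\frac1{t-s}\Bigr\}+\frac R4.
\end{equation}

First let $R$ be the maximum of $\|u\|_\infty$ on $[0,T']$, attained at $t$. If $R>\max\{R_*,4\|x\|_\infty\}$, then~\eqref{eq:halving} with $s=\max\{t-8/R,0\}$ gives $R\le R/2$, which is absurd. So $\|u\|_\infty\le R_*+4\|x\|_\infty$ on $[0,T']$.

Next fix $t>0$ and let $R=\max\{R_*,16/t\}$. Define $s_0=t$ and $s_{j+1}=s_j-8/(2^jR)$, so that all $s_j$ are positive. Let $m_j$ be the maximum of $\|u\|_\infty$ on $[s_j,t]$. If $m_{j+1}\le2^jR$, then~\eqref{eq:halving}, applied at level $2^jR$ on the intervals of length $8/(2^jR)$ ending in $[s_j,t]$, gives $m_j\le2^{j-1}R$. The hypothesis holds for large $j$ because $u$ is bounded. By downward induction, $\|u(t)\|_\infty=m_0\le R/2\le R_*+8/t$.
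\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apriori}]
Let $L=2\E\|Z\|_\cZ$, let $\mathcal A$ be the closed ball of radius $L$ in $\cZ$, and let $\mathcal O$ be the Cameron--Martin unit ball of $Z$. Let $n$ be the smallest integer $n\ge0$ such that $Z\in\mathcal A+n\mathcal O$, and set $\kappa=1+n+\|Z\|_\cZ$. The tail bound follows from~\eqref{eq:Borell} and Fernique's inequality.

For almost every path there are $z\in\mathcal A$ and $h_0$ such that
\[
Z(t)=z(t)+\int_0^te^{(t-s)A}h_0(s)\,ds,\qquad \int_0^T\|h_0(s)\|_\infty^2\,ds\le G^2n^2.
\]
A solution with data $(x,Z,f)$ is then also a solution with data $(x,z,f+h_0)$. For these data $L$ is deterministic and $H\le C\kappa$. Lemma~\ref{lem:det}(ii) therefore gives~\eqref{eq:sup} on any interval of existence. Local existence, uniqueness and the bound~\eqref{eq:grad}, which excludes blow-up, are proved in Appendix~\ref{app:grad}.
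\end{proof}

We return to a time-independent force. By uniqueness, $X$ is a Markov process defined for all $t\ge0$. Applying Theorem~\ref{thm:apriori} and~\eqref{eq:gradZ} on $[t-1,t]$ gives
\begin{equation}\label{eq:tail}
\sup_{x\in V}\ \sup_{t\ge1}\ \PP\bigl(\Lambda(X^x(t))>r\bigr)\le Ce^{-r^2/C},\qquad r\ge0.
\end{equation}

\begin{lemma}\label{lem:reg}
For all $\theta\in(\frac12,1)$ and $s,t\in[0,T]$ one has $\|\nabla X(t)\|_{q,p}+\|B(X(t))\|_{q,p}\le\Pi$, and
\begin{gather*}
\|P_N^\perp v(t)\|_{q,p}\le\Pi N^{-2\theta},\qquad \|v(t)-v(s)\|_{q,p}\le\Pi|t-s|^\theta,\\
\|\nabla(v(t)-v(s))\|_{q,p}\le\Pi|t-s|^{\theta-1/2},\qquad \|X(t)-X(s)\|_{q,p}\le\Pi|t-s|^{1/2}.
\end{gather*}
\end{lemma}

\begin{proof}
The first bound follows from~\eqref{eq:gradZ}, \eqref{eq:sup} and~\eqref{eq:grad}. By~\eqref{eq:semigroup}, it implies $\E[|v(s)|_{2\theta}^q]\le\Pi$. For $s<t$, apply~\eqref{eq:semigroup} to
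\[
v(t)-v(s)=(e^{(t-s)A}-I)v(s)+\int_s^te^{(t-r)A}[B(X(r))+f]\,dr.
\]
The increment of $X$ is treated in the same way, using~\eqref{eq:type2} for the stochastic integral.
\end{proof}

\section{Regularity and decay for solutions of the Kolmogorov equation}\label{sec:Kol}

This section is needed only for the long-time estimates. We take $f=0$ and $p=20d$; the conclusions then apply to initial values in $W_0^{1,p}$ for all larger $p$. Given $K\in\N$, consider the condition
\begin{equation}\label{eq:nondeg}
H_K\subseteq\Bigl\{\sum_ka_kg_k:\ a\in\ell^2\Bigr\},
\end{equation}
which says that the noise acts on all modes in $H_K$. For a bounded Lipschitz function $\varphi\colon L^2\to\R$, let
\[
\Phi(t,x)=\E[\varphi(X^x(t))],\qquad t\ge0,\ x\in V,
\]
be the probabilistic solution of the Kolmogorov equation associated with~\eqref{eq:SPDE}.

\begin{theo}\label{thm:Kol}
There is $K=K(d,G)$ with the following property. If~\eqref{eq:nondeg} holds, then there are $C,\gamma>0$, depending on $(g_k)$, such that for every $\varphi$ with $|\varphi|\le1$ and Lipschitz constant at most $1$,
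\begin{equation}\label{eq:Kol}
|\Phi(t,x)-\Phi(t,y)|\le Ce^{-\gamma t}\min\Bigl\{1,\ e^{C(\|x\|_\infty^2+\|y\|_\infty^2)}\|x-y\|_2\Bigr\}
\end{equation}
for all $t\ge0$ and $x,y\in V$. Moreover, \eqref{eq:SPDE} has a unique invariant probability measure $\mu$ on $V$, and $|\Phi(t,x)-\int\varphi\,d\mu|\le Ce^{-\gamma t}$.
\end{theo}

\begin{proof}
Write $\mathsf d(x,y)$ for a quantity of the form $Ce^{C(\|x\|_\infty^2+\|y\|_\infty^2)}\|x-y\|_2$. Let $\omega(t)$ be the oscillation of $\Phi(t,\cdot)$ over $V$, and set $\omega(t)=\omega(0)$ for $t<0$. The function $\omega$ is nonincreasing and at most $2$.

\smallskip
\textbf{Construction of a coupling.} Let $\lambda>0$, and let $K$ satisfy $\pi^2K^2\ge2\lambda$. By~\eqref{eq:nondeg} there is a linear map $\Gamma\colon H_K\to\ell^2$ with $\sum_k(\Gamma b)_kg_k=b$. Let $X=X^x$. Let $X'$ solve the equation with initial value $y$, the same noise, and the force $\sum_ka_k(t)g_k$, where
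\[
a(t)=\mathbf 1_{t<\sigma}\,\lambda\Gamma P_K\rho(t),\qquad \rho=X-X',\qquad \sigma=\inf\{t\ge0:\ |\lambda\Gamma P_K\rho(t)|_{\ell^2}\ge1\}.
\]
The linear feedback does not affect local existence. The force is bounded by $G$, so $X'$ is global and obeys Theorem~\ref{thm:apriori}, with constants independent of $\lambda$ and $K$. Since $\frac12\|\nabla\rho\|_2^2+\lambda\|P_K\rho\|_2^2\ge\lambda\|\rho\|_2^2$, inequality~\eqref{eq:energy} gives
\[
\|\rho(t)\|_2^2\le\|x-y\|_2^2\exp\Bigl(-2\lambda t+C\int_0^t\bigl(\|X\|_\infty^2+\|X'\|_\infty^2\bigr)\,ds\Bigr),\qquad t\le\sigma.
\]
Let $\kappa_i$ be the variable of Theorem~\ref{thm:apriori} for $T=2$ and the noise $W(i+\cdot)-W(i)$. We use~\eqref{eq:sup} with $\kappa_0$ on $[0,1]$, and with $\kappa_i$ on $[i+1,i+2]$. For $t\le j+1$, the integral term in the exponent is then at most
\[
C(\|x\|_\infty^2+\|y\|_\infty^2)+C_1\sum_{i=0}^j\kappa_i^{4/3}.
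\]
The $\kappa_i$ are identically distributed with Gaussian tails. Those with even indices are independent, and so are those with odd indices. By the Cauchy--Schwarz inequality, $\E[\exp(C_1\sum_{i\le j}\kappa_i^{4/3})]\le e^{C_2(j+1)}$, where $C_2=C_2(d,G)$. We choose $2\lambda=C_2+2$, which fixes $K$, and obtain
\begin{equation}\label{eq:coupling}
\E\Bigl[\mathbf 1_{\sigma\ge j}\sup_{j\le t\le\min\{j+1,\sigma\}}\|\rho(t)\|_2^2\Bigr]\le e^{-2j}\,\mathsf d(x,y)^2,\qquad j=0,1,\ldots
\end{equation}

\smallskip
\textbf{A Lipschitz estimate.} We claim that for $t>0$
\begin{equation}\label{eq:renewal}
|\Phi(t,x)-\Phi(t,y)|\le\mathsf d(x,y)\Bigl(e^{-t}+\sum_{0\le j<t}e^{-j}\omega(t-j-1)\Bigr).
\end{equation}
If $\sigma=0$, then $\|x-y\|_2\ge1/C$ and the term $j=0$ suffices. Otherwise let $s_j=\min\{j,t\}$ and
\[
\Delta_j=\E\bigl[\mathbf 1_{\sigma>s_j}\bigl(\Phi(t-s_j,X'(s_j))-\Phi(t-s_j,X(s_j))\bigr)\bigr].
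\]
Then $\Delta_0=\Phi(t,y)-\Phi(t,x)$, and $|\Delta_{\lceil t\rceil}|\le e^{-t}\mathsf d(x,y)$ by~\eqref{eq:coupling}.

Let $j<t$ and $\psi=\Phi(t-s_{j+1},\cdot)$. The Markov property gives $\Phi(t-j,X(j))=\E_j[\psi(X(s_{j+1}))]$. The same identity holds for $X'$ under the Girsanov measure which removes the bounded control $a$ on $[j,j+1]$. By Pinsker's inequality,
\[
\bigl|\Phi(t-j,X'(j))-\E_j[\psi(X'(s_{j+1}))]\bigr|\le\omega(t-j-1)\Bigl(\E_j\int_j^{j+1}|a|_{\ell^2}^2\,ds\Bigr)^{1/2}.
\]
It follows that
\[
|\Delta_j-\Delta_{j+1}|\le\omega(t-j-1)\Bigl[\Bigl(\E\int_j^{j+1}|a|_{\ell^2}^2\,ds\Bigr)^{1/2}+\PP(j<\sigma\le j+1)\Bigr].
\]
By~\eqref{eq:coupling} and Markov's inequality, the bracket is at most $e^{-j}\mathsf d(x,y)$. Summing over $j$ proves~\eqref{eq:renewal}.

\smallskip
\textbf{Decay of the oscillation.} Let $\eps\in(0,1)$, $T=n\ge2$ and $L\in(0,1]$. On the event $\{\|Z\|_\cZ\le L\}$, Lemma~\ref{lem:det}(ii) with $h=0$ bounds $\|X^x\|_\infty$ on $[1,n]$, uniformly in $x$. Then~\eqref{eq:barrier} gives $\|X^x(n)\|_\infty\le(n-1)^{-1}+C(n)L$. Choose $n$ and then $L$ so that this is at most $\eps$. The event has some probability $c>0$. The Markov property and~\eqref{eq:renewal} yield
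\[
\omega(t+n)\le(1-c)\,\omega(t)+cC_3\eps\Bigl(e^{-t}+\sum_{j\ge0}e^{-j}\omega(t-j-1)\Bigr),\qquad t>0,
\]
where $C_3$ does not depend on $\eps$. Fix $\eps$ with $C_3\eps(1+\sum_{j\ge0}e^{(1-j)/2})\le\frac12$, and then $\gamma\in(0,\frac12]$ with $e^{-\gamma n}\ge1-c/2$. The inequality $\omega(s)\le2e^{\gamma(n-s)}$ holds for $s\le n$. If it holds for all $s\le t$, the last display shows that it holds at $t+n$. So it holds for all $s$, and~\eqref{eq:Kol} follows from~\eqref{eq:renewal}.

\smallskip
\textbf{The invariant measure.} Since $|\Phi(t+s,x)-\Phi(t,y)|\le\omega(t)$, the laws of $X^x(t)$ converge exponentially fast in the bounded Lipschitz metric on $L^2$, to a limit $\mu$ independent of $x$. Closed balls of $V$ are closed in $L^2$, so $\mu(V)=1$ by~\eqref{eq:tail}. On each such ball $\Phi(s,\cdot)$ is Lipschitz for the $L^2$ norm. Using~\eqref{eq:tail} again, we may let $t\to\infty$ in $\E[\Phi(s,X^x(t))]=\Phi(t+s,x)$. This shows that $\mu$ is invariant. Uniqueness follows from the convergence.
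\end{proof}

\section{Weak and strong error estimates for the full discretization}\label{sec:error}

We can now state the main result. Let $\mathcal C$ be the set of $\varphi\in C^2(L^2,\R)$ whose first and second derivatives are bounded by $1$.

\begin{theo}\label{thm:main}
Let $d\in\N$, assume~\eqref{eq:G}, and let $x$ be Lipschitz continuous and vanish on $\partial D$. Let $X$ solve~\eqref{eq:SPDE} and let $(X_m)$ be given by~\eqref{eq:scheme}. Let $\theta\in(\frac12,1)$, $q\in[2,\infty)$ and $T\ge1$. There is $C=C(d,G,T,x,\theta,q)$ such that \emph{(i)} and \emph{(ii)} hold for all $N\in\N$ and $\tau\in(0,1]$.
\begin{enumerate}[(i)]
\item The strong error satisfies
\[
\Bigl(\E\Bigl[\max_{t_m\le T}\|P_NX(t_m)-X_m\|_2^q\Bigr]\Bigr)^{1/q}\le C\delta^\theta,\qquad \max_{t_m\le T}\|X(t_m)-X_m\|_{q,2}\le C(\tau^\theta+N^{-1}).
\]
\item For all $\varphi\in\mathcal C$ and $0<t_m\le T$,
\[
\bigl|\E[\varphi(X(t_m))]-\E[\varphi(X_m)]\bigr|\le Ct_m^{-1/2}\delta^\theta.
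\]
\item Assume that $f=0$, that~\eqref{eq:nondeg} holds with $K=K(d,G)$, and that $1/\tau\in\N$. For every $k\in\N$ there is $C$, independent of $N$ and $\tau$, such that for all $\varphi\in\mathcal C$ with $|\varphi|\le1$ and all $t_m\ge1$,
\begin{align*}
\bigl|\E[\varphi(X(t_m))]-\E[\varphi(X_m)]\bigr|&\le C(\delta^\theta+t_m\delta^k),\\
\Bigl|\int\varphi\,d\mu-\E[\varphi(X_m)]\Bigr|&\le C(\delta^\theta+t_m\delta^k+e^{-\gamma t_m}).
\end{align*}
\item Under condition~\eqref{eq:sym}, all these statements remain true if $c_N$ is omitted from~\eqref{eq:scheme}.
\end{enumerate}
\end{theo}

The second theorem shows that the spatial rates are optimal, and that $c_N$ cannot be omitted in general.

\begin{theo}\label{thm:lower}
Let $d\ge2$, $x=0$ and $f=0$. There are a noise satisfying~\eqref{eq:G}, a time $t_*\in(0,1]$, a function $\varphi_*\in\mathcal C$ and $c>0$ such that the following holds for all large $N$.
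\begin{enumerate}[(i)]
\item There is a bounded $\varphi_N\in\mathcal C$ such that every $H_N$-valued random variable $U$ satisfies
\[
\|X(t_*)-U\|_{2,2}\ge\frac{c}{N\log N},\qquad \bigl|\E[\varphi_N(X(t_*))]-\E[\varphi_N(U)]\bigr|\ge\frac{c}{(N\log N)^2}.
\]
\item If $c_N$ is omitted from~\eqref{eq:scheme} and $\tau=t_*/m\le N^{-2}$, then
\[
\bigl|\E[\varphi_*(X(t_*))]-\E[\varphi_*(X_m)]\bigr|\ge\frac{c}{N\log^2N}.
\]
\end{enumerate}
\end{theo}

The proof of Theorem~\ref{thm:main} uses four auxiliary results, in which $x\in V$ and $\frac12<\theta<1-\eta$. Subtracting~\eqref{eq:Y} from~\eqref{eq:v} gives
\begin{equation}\label{eq:errorsplit}
X(t)-Y(t)=\cR(t)+P_N\int_0^te^{(t-s)A}\bigl[B(\widehat X(s))-B_\delta(\widehat Y(s))\bigr]\,ds,
\end{equation}
where the consistency error
\[
\cR(t)=P_N^\perp v(t)+P_N\int_0^te^{(t-s)A}\bigl[B(X(s))-B(\widehat X(s))-c_N\bigr]\,ds
\]
involves only the exact solution. The difference $X-\widehat X$ is in general only of order $\delta^{1/2}$. The missing half order comes from averaging in time, through the following version of the stochastic sewing lemma~\cite{Le}.

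\begin{lemma}\label{lem:sewing}
Let $t\in(0,T]$, and let $F\colon(0,t)\to L^q(\Omega,L^p)$ be integrable and adapted. Assume that
\[
\|\E_rF(s)\|_{q,p}\le M(t-s)^{-\alpha}(s-r)^{1/2-\theta},\qquad 0\le r<s<t.
\]
Then $\|\int_0^tF(s)\,ds\|_{q,p}\le CM$.
\end{lemma}

\begin{proof}
Divide $[0,t)$ into intervals of length $l_n=2^{-n}t$. Let $\pi_n(s)$ be the left endpoint of the interval containing $s$, and set $I_n=\int_0^t\E_{\pi_n(s)}F(s)\,ds$. The filtration is left-continuous, so $I_n\to\int_0^tF$ in $L^q(\Omega,L^p)$ by martingale convergence and dominated convergence. By assumption, $\|I_0\|_{q,p}\le CMt^{1-\theta-\eta}$.

The contributions of the $2^n$ intervals to $I_{n+1}-I_n$ are martingale differences. If an interval has left endpoint $r'$ and midpoint $r$, its contribution is the integral of $(\E_r-\E_{r'})F(s)$ over its second half. The integrand has norm at most $2\|\E_rF(s)\|_{q,p}$. For the $i$th interval counted from $t$, the contribution therefore has norm at most $CMi^{-\alpha}l_n^{1-\theta-\eta}$. Since $2\alpha>1$, inequality~\eqref{eq:type2} gives $\|I_{n+1}-I_n\|_{q,p}\le CMl_n^{1-\theta-\eta}$, which is summable.
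\end{proof}

\begin{lemma}\label{lem:consistency}
One has $(\E[\sup_{t\le T}\|\cR(t)\|_p^q])^{1/q}\le\Pi\delta^\theta$.
\end{lemma}

\begin{proof}
Let $\zeta=O-\widehat O$. Then $\zeta(s)=\int_{-\infty}^sS(s,r)\,dW(r)$, with
\[
S(s,r)=e^{(s-r)A}-\mathbf 1_{r<\fl s}P_Ne^{(\fl s-r)A}.
\]
We have $\|S(s,r)\|_{\mathcal L(L^p)}\le C\delta^\theta(s-r)^{-\theta}$. This is clear if $s-r\le2\tau$. Otherwise $\fl s-r\ge(s-r)/2$, and it follows from~\eqref{eq:semigroup} and
\[
S(s,r)=P_N^\perp e^{(s-r)A}+P_N(e^{(s-\fl s)A}-I)e^{(\fl s-r)A}.
\]
Since $\theta>\frac12$, inequality~\eqref{eq:type2} gives
\begin{equation}\label{eq:zeta}
\|\E_r\zeta(s)\|_{q,p}\le C\delta^\theta(s-r)^{1/2-\theta},\qquad r<s.
\end{equation}

Write $X=O+u$, where $u(s)=e^{sA}(x-O(0))+v(s)$ satisfies $\|\nabla u(s)\|_{q,p}\le\Pi$. With $\widetilde B[a,b]=B[a,b]+B[b,a]$, we have $B(X)-B(\widehat X)-c_N=F_1+F_2+F_3$, where
\[
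F_1=B(O)-B(\widehat O)-c_N,\qquad F_2=\widetilde B[u,\zeta],\qquad F_3=B(\widehat O+u)-B(\widehat O+\widehat u).
\]
We shall prove that, for $i=1,2,3$ and $0\le r<s<t\le T$,
\begin{equation}\label{eq:Fi}
\|e^{(t-s)A}\E_rF_i(s)\|_{q,p}\le\Pi\delta^\theta(t-s)^{-\alpha}(s-r)^{1/2-\theta}.
\end{equation}
Below, \eqref{eq:bilinear} is always combined with H\"older's inequality on $\Omega$.

\smallskip
\textbf{Treatment of $F_1$.} Let $a=\E_rO(s)$ and $b=\E_r\widehat O(s)$. The pair $(O(s)-a,\widehat O(s)-b)$ is centered and independent of $\cF_r$. Hence $\E_rF_1(s)$ differs from $B(a)-B(b)$ by a deterministic function. It has mean zero by~\eqref{eq:cN2}, so that
\[
\E_rF_1(s)=B(a)-B(b)-\E[B(a)-B(b)].
\]
This is the step which requires $c_N$. Now $a-b=\E_r\zeta(s)$, while $\nabla a$ and $\nabla b$ are controlled by~\eqref{eq:gradZ}. Thus~\eqref{eq:Fi} follows from~\eqref{eq:bilinear} and~\eqref{eq:zeta}.

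\smallskip
\textbf{Treatment of $F_2$.} Let $r_j=s-2^{-j}(s-r)$. Then $u(s)=\sum_{j\ge0}u_j$, where
\[
u_0=e^{sA}(x-O(0))+v(r),\qquad u_j=v(r_j)-v(r_{j-1})\quad(j\ge1).
\]
Each $u_j$ is $\cF_{r_j}$-measurable, and therefore $\E_rF_2(s)=\sum_{j\ge0}\E_r\widetilde B[u_j,\E_{r_j}\zeta(s)]$. Apply Lemma~\ref{lem:reg} with an exponent $\theta'\in(\theta,1)$. By~\eqref{eq:bilinear} and~\eqref{eq:zeta}, the left-hand side of~\eqref{eq:Fi} is at most
\[
\Pi\delta^\theta(t-s)^{-\alpha}\Bigl[(s-r)^{1/2-\theta}+\sum_{j\ge1}\bigl(2^{-j}(s-r)\bigr)^{\theta'-\theta}\Bigr].
\]
The sum is bounded, which gives~\eqref{eq:Fi}.

\smallskip
\textbf{Treatment of $F_3$.} For $y\in V$, the bounds~\eqref{eq:semigroup} give
\[
\|e^{sA}y-P_Ne^{\fl sA}y\|_p\le C\delta^\theta s^{1/2-\theta}\|\nabla y\|_p.
\]
Here one uses $s^{1/2}\le\tau^\theta s^{1/2-\theta}$ if $s<\tau$, and $\fl s\ge s/2$ otherwise. Together with Lemma~\ref{lem:reg}, this yields $\|u(s)-\widehat u(s)\|_{q,p}\le\Pi\delta^\theta s^{1/2-\theta}$. Since $s^{1/2-\theta}\le(s-r)^{1/2-\theta}$, inequality~\eqref{eq:Fi} follows from~\eqref{eq:bilinear}.

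\smallskip
\textbf{Conclusion.} Lemmas~\ref{lem:sewing} and~\ref{lem:reg} give $\|\cR(t)\|_{q,p}\le\Pi\delta^\theta$ for each $t$. Moreover, $\cR$ is the convolution of the semigroup with a process bounded by $\Pi$ in $\|\cdot\|_{q,p}$, so $\|\cR(t)-\cR(s)\|_{q,p}\le\Pi|t-s|^{1/2}$. Hence, for $\eps\in(0,1)$,
\[
\|\cR(t)-\cR(s)\|_{q,p}\le\Pi\delta^{(1-\eps)\theta}|t-s|^{\eps/2}.
\]
Kolmogorov's criterion with $q>2/\eps$ gives the claim with exponent $(1-\eps)\theta$. This suffices, as $\eps$ and $\theta<1-\eta$ are arbitrary.
\end{proof}

We turn to stability. For $\delta<1$ set
\[
\ell=|\log\delta|^{0.52}.
\]
The exponent is chosen so that, as $\delta\to0$,
\begin{equation}\label{eq:ell}
e^{-\ell^2/C}=O(\delta^k)\ \text{ for all }k,\qquad e^{C\ell^{15/8}}=O(\delta^{-\eps})\ \text{ for all }\eps>0.
\end{equation}

\begin{propo}\label{prop:stability}
For every $k\in\N$ there is $\delta_0>0$ with the following property. If $\delta\le\delta_0$ and $\Lambda(x)\le\ell$, then outside an event of probability at most $\delta^k$ one has, for all $t_m\le T$,
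\[
\|X(t_m)\|_\infty\le C\ell^{2/3},\qquad \|X(t_m)-Y(t_m)\|_p\le\delta^\theta,\qquad \|\nabla(X(t_m)-Y(t_m))\|_p\le1.
\]
\end{propo}

\begin{proof}
Throughout the proof $\delta$ is small. Fix $\theta_1\in(\theta,1-\eta)$. We work on the event where
\[
\kappa\le\ell,\qquad \int_0^T\|\nabla Z(\fl s)\|_p^p\,ds\le\ell^p,\qquad \sup_{t\le T}\|\cR(t)\|_p\le\delta^{\theta_1}.
\]
The first two conditions fail with probability at most $Ce^{-\ell^2/C}$, by Theorem~\ref{thm:apriori}, \eqref{eq:gradZ} and Fernique's inequality. The third fails with probability $O(\delta^{k+1})$, by Markov's inequality and Lemma~\ref{lem:consistency} with a larger exponent and large $q$. So the event has probability at least $1-\delta^k$.

Let $b(s)=1+\|\nabla X(\fl s)\|_p+\|\nabla X(s)\|_p$. On our event, Theorem~\ref{thm:apriori} gives
\begin{equation}\label{eq:good}
\sup_{t\le T}\|X(t)\|_\infty\le C\ell^{2/3},\qquad \|b\|_{L^p(0,T)}\le C\ell^{5/3}.
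\end{equation}
Let $\rho=X-Y$, so that $\rho(0)=0$. We argue by induction on $m$. Assume that $t_m\le T$ and that $\|\nabla\rho(t_j)\|_p\le1$ for all $j<m$. Then $\|\widehat Y(s)\|_p\le C\ell^{2/3}$ and $\|\nabla\widehat Y(s)\|_p\le Cb(s)$ for $s<t_m$.

\smallskip
\textbf{The cutoff is inactive.} The function $\widehat Y$ is constant on each time step. By~\eqref{eq:good} and~\eqref{eq:Bernstein}, for $s<t_m$,
\[
\|\nabla\widehat Y(s)\|_p\le C\ell^{5/3}\min\{\tau^{-1/p},N\}\le C\ell^{5/3}\delta^{-1/2}.
\]
Thus $\|B(\widehat Y(s))\|_2\le C\ell^{10/3}\delta^{-1}\le\delta^{-2}$, and $B_\delta(\widehat Y(s))=B(\widehat Y(s))$.

\smallskip
\textbf{Estimate of $\rho$.} From~\eqref{eq:errorsplit} and the first line of~\eqref{eq:bilinear} we get, for $t\le t_m$,
\[
\|\rho(t)\|_p\le\delta^{\theta_1}+C\int_0^t\bigl[(t-s)^{-\alpha}\ell^{2/3}+(t-s)^{-\eta}b(s)\bigr]\|\rho(\fl s)\|_p\,ds.
\]
Let $\lambda=\ell^{15/8}$ and $\Theta=\sup_{t\le t_m}e^{-\lambda t}\|\rho(t)\|_p$. H\"older's inequality and~\eqref{eq:good} give
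\[
\Theta\le\delta^{\theta_1}+C\bigl[\lambda^{-(1/2-\eta)}\ell^{2/3}+\lambda^{-(1-\eta-1/p)}\ell^{5/3}\bigr]\Theta.
\]
The bracket tends to $0$ with $\delta$, because
\[
\tfrac{15}8\bigl(\tfrac12-\eta\bigr)\ge\tfrac{15}8\cdot\tfrac{19}{40}>\tfrac23,\qquad \tfrac{15}8\bigl(1-\eta-\tfrac1p\bigr)\ge\tfrac{15}8\cdot\tfrac{37}{40}>\tfrac53.
\]
Hence $\Theta\le2\delta^{\theta_1}$, and $\|\rho(t_m)\|_p\le2e^{\lambda T}\delta^{\theta_1}\le\delta^\theta$ by~\eqref{eq:ell}.

\smallskip
\textbf{Estimate of $\nabla\rho$.} On $[0,t_m]$, $\rho$ is the convolution of the semigroup with $B(X)+f-P_N[B(\widehat Y)+f+c_N]$. This function has norm at most $C\ell^{10/3}$ in $L^{p/2}(0,t_m;L^p)$. Since $p/2>4$, \eqref{eq:semigroup} gives $|\rho(t_m)|_{3/2}\le C\ell^{10/3}$. By~\eqref{eq:Bernstein},
\[
\|\nabla\rho(t_m)\|_p\le C\delta^{\theta/3}\ell^{20/9}\le1.
\]
None of the constants depends on $m$, so the induction closes.
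\end{proof}

The last auxiliary result concerns the modes which the scheme does not represent.

\begin{lemma}\label{lem:proj}
For $\varphi\in\mathcal C$ and $t\in(0,T]$ one has $|\E[\varphi(X(t))]-\E[\varphi(P_NX(t))]|\le\Pi t^{-1/2}N^{-2\theta}$.
\end{lemma}

\begin{proof}
Since $\|P_N^\perp X(t)\|_{q,2}\le\Pi N^{-1}$, Taylor's formula reduces the claim to a bound on $\E[D\varphi(X(t)).P_N^\perp X(t)]$. Insert~\eqref{eq:v}. The terms $e^{tA}x$ and $v(t)$ contribute at most $\Pi t^{-1/2}N^{-2\theta}$, by~\eqref{eq:semigroup} and Lemma~\ref{lem:reg}. With $r=\max\{t-N^{-2\theta},0\}$, the contribution of $Z(t)$ equals
\[
\E\bigl[\bigl(D\varphi(X(t))-D\varphi(X(r))\bigr).P_N^\perp Z(t)\bigr]+\E\bigl[D\varphi(X(r)).e^{(t-r)A}P_N^\perp Z(r)\bigr].
\]
The first term is bounded by $\Pi N^{-\theta}N^{-1}$, by Lemma~\ref{lem:reg} and~\eqref{eq:gradZ}. The second vanishes if $r=0$, and is bounded by $C\exp(-N^{2-2\theta})$ otherwise.
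\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $p\ge20d$ such that $\theta<1-\eta$. Constants may now depend on $x$.

\smallskip
\textbf{Proof of (i) and (ii).} Owing to the cutoff, one always has
\[
\sup_{t\le T}\|X(t)-Y(t)\|_2\le\int_0^T\|B(X(s))\|_2\,ds+C\delta^{-2}.
\]
If $\delta$ is bounded away from $0$, this gives the first estimate in (i). If $\delta$ is small, then $\Lambda(x)\le\ell$. We use the last display on the exceptional event of Proposition~\ref{prop:stability}, with $k\ge6q$. The Cauchy--Schwarz inequality gives
\[
\Bigl(\E\Bigl[\max_{t_m\le T}\|X(t_m)-Y(t_m)\|_2^q\Bigr]\Bigr)^{1/q}\le C\delta^\theta+C\delta^{-2}\delta^{k/(2q)}\le C\delta^\theta.
\]
Since $X_m=P_NY(t_m)$ and $\|P_N^\perp X(t)\|_{q,2}\le CN^{-1}$, statement (i) follows. Statement (ii) follows from (i) and Lemma~\ref{lem:proj}.

\smallskip
\textbf{Proof of (iii).} As $\varphi$ is bounded, we may assume that $\delta$ is small. Let $t=t_m\ge1$. We first note that
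\[
|\E[\varphi(X(t))]-\E[\varphi(P_NX(t))]|\le CN^{-2\theta}.
\]
For $t\le2$ this is Lemma~\ref{lem:proj}. For $t>2$, apply that lemma on $[t-1,t]$ and use~\eqref{eq:tail}. It remains to compare $\E[\varphi(P_NY(t))]$ with $\Phi(t,x)$, where $\Phi$ is the function of Section~\ref{sec:Kol} for the test function $\varphi\circ P_N$.

We use Proposition~\ref{prop:stability} with $T=1$ and an exponent $\theta_1\in(\theta,1-\eta)$. If $\Lambda(y)\le\ell$, then $\Lambda(Y^y(1))\le C(1+\Lambda(X^y(1)))$ outside the exceptional event. By~\eqref{eq:tail} and~\eqref{eq:ell}, it follows that $\PP(\Lambda(Y^y(1))>\ell)\le C\delta^k$. The Markov property then gives
\begin{equation}\label{eq:stay}
\PP\bigl(\Lambda(Y(j))>\ell\bigr)\le Cj\delta^k,\qquad j=0,1,\ldots
\end{equation}
Let $s_j=\min\{j,t\}$ and $r_j=s_{j+1}-s_j$; these are grid points. A telescoping sum yields
\[
\E[\varphi(P_NY(t))]-\Phi(t,x)=\sum_{0\le j<t}\E[\epsilon_j(Y(j))],
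\]
where
\[
\epsilon_j(y)=\E\bigl[\Phi(t-s_{j+1},Y^y(r_j))-\Phi(t-s_{j+1},X^y(r_j))\bigr].
\]
By Theorem~\ref{thm:Kol}, $|\epsilon_j(y)|\le Ce^{-\gamma(t-j)}$ for all $y\in V$. If $\Lambda(y)\le\ell$, then Theorem~\ref{thm:Kol}, Proposition~\ref{prop:stability} and~\eqref{eq:ell} give
\[
|\epsilon_j(y)|\le Ce^{-\gamma(t-j)}\bigl(e^{C\ell^{4/3}}\delta^{\theta_1}+\delta^k\bigr)\le Ce^{-\gamma(t-j)}\delta^\theta.
\]
Summing over $j$ and using~\eqref{eq:stay} proves the first estimate in (iii). The second then follows from Theorem~\ref{thm:Kol}.

\smallskip
\textbf{Proof of (iv).} The operators $e^{rA}$ and $P_N$ act in the same way on all components. So the covariances of $U=O(0)$ and of $U=P_NO(0)$ inherit the symmetry~\eqref{eq:sym}. In both cases
\[
\E[U_j\partial_jU_i]=\E[U_i\partial_jU_j]=\tfrac12\partial_j\E[U_iU_j].
\]
Therefore $(c_N)_i=-\frac12\sum_j\partial_j\Sigma_{ij}$, where
\[
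\Sigma=\int_0^\infty\E\bigl[(e^{rA}W(1))^{\otimes2}-(P_Ne^{rA}W(1))^{\otimes2}\bigr]\,dr.
\]
By~\eqref{eq:semigroup}, $\|\Sigma\|_{p/2}\le CN^{-2\theta}\int_0^\infty r^{-\theta}e^{-r}\,dr$. Hence $\|e^{tA}c_N\|_p\le Ct^{-\alpha}N^{-2\theta}$, and omitting $c_N$ changes $\cR$ by $O(\delta^\theta)$, uniformly on $[0,T]$. Lemma~\ref{lem:consistency} thus remains valid, and the other arguments are unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\psi=\prod_{i=2}^d\sin(\pi\xi_i)$ and $\phi_n=\sin(\pi n\xi_1)\psi$. Then $A\phi_n=-\lambda_n\phi_n$ with $\lambda_n=\pi^2(n^2+d-1)$. Let $n_j=2^j$ and
\[
g_j=j^{-1}(\phi_{n_j},\phi_{n_j+1},0,\ldots,0),\quad j\in\N,\qquad w=(0,\phi_1,0,\ldots,0).
\]
Condition~\eqref{eq:G} holds with $G=2$. We take $T=1$, $\varphi_*(y)=\sin\langle y,w\rangle$ and $\eps_N=1/(N\log^2N)$.

\smallskip
\textbf{Proof of (ii).} In~\eqref{eq:cN} the terms with $n_j<N$ vanish, and each other term has supremum norm at most $Cj^{-2}n_j^{-1}$. Thus $\|c_N\|_\infty\le C\eps_N$. If $n_j\ge N$, the second component of $B(P_Ne^{rA}g_j)$ vanishes. Direct integration gives
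\[
\int_D\phi_n(\partial_1\phi_{n+1})\phi_1=-\frac{\pi(n+1)}4\int_D\psi^3,\qquad \int_D\phi_{n+1}(\partial_2\phi_{n+1})\phi_1=0.
\]
Consequently, for some $c_1>0$,
\begin{equation}\label{eq:cNlower}
\langle c_N,w\rangle=\frac\pi4\int_D\psi^3\ \sum_{n_j\ge N}\frac{n_j+1}{j^2(\lambda_{n_j}+\lambda_{n_j+1})}\ge c_1\eps_N.
\end{equation}

Let $X'$ solve~\eqref{eq:SPDE} with $x=0$ and the force $-c_N$, which satisfies~\eqref{eq:G} for large $N$. The uncorrected scheme for $X$ is exactly the scheme~\eqref{eq:scheme} for $X'$. By Theorem~\ref{thm:main}(ii) with $\theta=\frac34$,
\[
|\E[\varphi_*(X'(t_*))]-\E[\varphi_*(X_m)]|\le Ct_*^{-1/2}N^{-3/2}=o(\eps_N).
\]
It therefore suffices to compare $X$ with $X'$. Their difference $\rho=X-X'$ solves
\[
\partial_t\rho=A\rho+B[X,\rho]+B[\rho,X']+c_N,\qquad \rho(0)=0.
\]
By~\eqref{eq:energy} and~\eqref{eq:sup}, $\|\rho(t)\|_2\le Ct\eps_N\exp(C\kappa^{4/3})$, and the last factor has moments of all orders. After an integration by parts, the first three terms on the right, tested against $w$, are bounded by $C(1+\|\nabla X\|_2+\|\nabla X'\|_2)\|\rho\|_2$. Using Lemma~\ref{lem:reg}, we obtain
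\[
\E\bigl|\langle\rho(t),w\rangle-t\langle c_N,w\rangle\bigr|\le Ct^2\eps_N,\qquad t\le1.
\]
Taylor's formula now gives
\[
\E[\varphi_*(X(t))]-\E[\varphi_*(X'(t))]\ge t\langle c_N,w\rangle\,\E[\cos\langle X(t),w\rangle]-Ct^2\eps_N-C\eps_N^2.
\]
The expectation on the right does not depend on $N$ and tends to $1$ as $t\to0$. By~\eqref{eq:cNlower}, for a small fixed $t=t_*$ and all large $N$, the right-hand side is at least $c_1t_*\eps_N/2$.

\smallskip
\textbf{Proof of (i).} Keeping only the first $j$ with $n_j\ge N$ in the It\^o isometry shows that $\|P_N^\perp Z(t_*)\|_{2,2}\ge c_2/(N\log N)$ for some $c_2>0$. By Lemma~\ref{lem:reg}, $\|P_N^\perp v(t_*)\|_{2,2}\le CN^{-3/2}$. So $\|P_N^\perp X(t_*)\|_{2,2}\ge c_2/(2N\log N)$ for large $N$, which is the strong lower bound.

The function $\varphi_N(y)=\frac12(1-\exp(-\|P_N^\perp y\|_2^2))$ belongs to $\mathcal C$ and vanishes on $H_N$. Moreover,
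\[
\E[\varphi_N(X(t_*))]\ge\tfrac12\|P_N^\perp X(t_*)\|_{2,2}^2-\tfrac14\|P_N^\perp X(t_*)\|_{4,2}^4.
\]
The last term is $O(N^{-4})$, and the weak lower bound follows.
\end{proof}

\appendix
\section{Auxiliary estimates for the moment bounds}\label{app}

\subsection{A linear estimate}

Weak solutions are understood in $C([s,t],L^2)\cap L^2(s,t;W^{1,2})$. For a bounded drift, existence, uniqueness and the weak maximum principle are classical~\cite[Chapter~III]{LSU}.

\begin{lemma}\label{lem:Green}
Let $R\ge1$, and let $u$ be a measurable field with $\|u\|_\infty\le R$ on $[s,t]$. Let $F_1,F_2\in L^2((s,t)\times D)$. Let $\psi$ be the weak solution of $\partial_r\psi+u\cdot\nabla\psi-\Delta\psi=F_1+F_2$ with zero initial and boundary data. Then, with $C=C(d,p)$,
\[
\|\psi(t)\|_\infty\le C\int_s^t\bigl[(t-r)^{-\eta}+R^{2\eta}\bigr]\|F_1(r)\|_p\,dr+\int_s^t\|F_2(r)\|_\infty\,dr.
\]
\end{lemma}

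\begin{proof}
Let $U(t,r)$ be the evolution family of the homogeneous equation. It is a contraction on $L^\infty$ by the maximum principle, and
\[
U(t,r)y=e^{(t-r)A}y-\int_r^te^{(t-r')A}\,u(r')\cdot\nabla U(r',r)y\,dr'.
\]
Let $t-r\le cR^{-2}$, with $c=c(d,p)$ small. Picard iteration in the norm $\sup_{r'}(r'-r)^{1/2}\|\nabla\cdot\|_p$ gives $\|\nabla U(r',r)y\|_p\le C(r'-r)^{-1/2}\|y\|_p$ for $r'\in(r,t]$. Inserting this bound in the last display yields
\[
\|U(t,r)y\|_\infty\le C\bigl[(t-r)^{-\eta}+R(t-r)^{1/2-\eta}\bigr]\|y\|_p\le C(t-r)^{-\eta}\|y\|_p.
\]
If $t-r>cR^{-2}$, use this estimate up to time $r+cR^{-2}$ and the contraction property afterwards. This gives $\|U(t,r)y\|_\infty\le CR^{2\eta}\|y\|_p$. The lemma follows from Duhamel's formula.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:apriori}}\label{app:grad}

By~\eqref{eq:semigroup} and H\"older's inequality,
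\[
\Bigl\|\nabla\int_0^te^{(t-s)A}F(s)\,ds\Bigr\|_p\le Ct^{1/2-1/p}\|F\|_{L^p(0,t;L^p)}.
\]
Thus $w=X-Z$ is continuous in $V$ for every solution $X$. The map $w\mapsto B(w+Z)$ is Lipschitz on bounded sets, from $C([0,t],V)$ to $L^p(0,t;L^p)$. The contraction principle gives a unique local solution, which can be continued as long as $\|\nabla w\|_p$ stays bounded. On $[0,t]$ it depends continuously on $x$ and on the restriction of $Z$ to $[0,t]$.

Let $[0,T']$ be an interval of existence. Let $\chi\colon[0,T]\to[0,1]$ be smooth with $|\chi'|\le8$, and set
\[
M=1+\sup\{\|X(t)\|_\infty:\ t\in[0,T']\cap\operatorname{supp}\chi\},\qquad \Theta=\sup_{t\le T'}\|\nabla(\chi w)(t)\|_p.
\]
For every $\lambda\ge1$,
\[
\partial_t(\chi w)=(A-\lambda)(\chi w)+B[X,\chi w]+\chi B[X,Z]+\chi f+(\chi'+\lambda\chi)w.
\]
We use Duhamel's formula, the bound $\|\nabla e^{t(A-\lambda)}y\|_p\le Ct^{-1/2}e^{-\lambda t}\|y\|_p$, and $\|Z\|_\cZ\le\kappa$. This gives, with $C\ge1$,
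\[
\Theta\le C\chi(0)\|\nabla x\|_p+C\lambda^{-1/2}M\Theta+CM\kappa+C\lambda^{1/2}(M+\kappa).
\]
The choice $\lambda=(2CM)^2$ yields
\[
\Theta\le C\chi(0)\|\nabla x\|_p+CM(M+\kappa).
\]
First take $\chi\equiv1$. Then $M\le C(\kappa+\Lambda(x))^{2/3}$ by~\eqref{eq:sup}, so $\Theta\le C(\kappa+\Lambda(x))^{5/3}$. In particular the solution exists on $[0,T]$. Next take $\chi=0$ on $[0,\frac14]$ and $\chi=1$ on $[\frac12,T]$. Then $M\le C\kappa^{2/3}$ by~\eqref{eq:sup}, so $\Theta\le C\kappa^{5/3}$. This proves~\eqref{eq:grad}. \qed

\end{document}
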